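\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\Rot}{{\sf R}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optimal decay bounds for the resolvent and the eigenfunctions of unbounded Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best possible decay rate of square-summable generalized eigenfunctions is determined for Jacobi matrices whose weights tend to infinity and satisfy Carleman's condition. It is the product of the Martin function of the essential spectrum and the Connes distance defined by the weights. For every such weight sequence, and every closed set with a finite Martin function, one potential attains this rate at all values of the spectral parameter off the set.

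We also prove resolvent bounds which hold for arbitrary weights and contain no $\epsilon$. Two cases are treated: (i) in a finite gap we reach the endpoint constant $1/2$ in the bound of Janas, Naboko and Stolz, with a correction term of optimal order, and (ii) below the spectrum we obtain an inequality which is exactly sharp for every weight sequence.
\end{abstract}

\section{Introduction} \label{sec1}

Away from the spectrum, the Green function $G(j,k;z)$ of a Jacobi matrix $J$ decays off the diagonal. When the weights $\lambda_n$ of $J$ grow, the decay is no longer exponential in $|j-k|$, and one wants to know how much of it is forced by the weights and the spectrum alone, whatever the potential may be.

The basic results are due to Janas, Naboko and Stolz \cite{JNS}, who built on the Combes--Thomas method \cite{CT} and its refinement in \cite{BCH}. They proved that if $\lambda_n\to\infty$ and $\lambda$ lies in a spectral gap $(r,s)$, then for every $\epsilon>0$
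\begin{equation} \label{old}
|G(1,n;\lambda)| \le C \exp\Big(-\big(\tfrac12-\epsilon\big)\sqrt{(\lambda-r)(s-\lambda)}\,\sum_{k<n}\frac1{\lambda_k}\Big).
\end{equation}
For $J\ge d>\lambda$ they obtained the exponent $(1-\epsilon)\sqrt{d-\lambda}\sum_{k<n}\lambda_k^{-1/2}$. In each case an example shows that the constant cannot be raised for all weights at once. These bounds were extended to gaps in the essential spectrum in \cite{JN} and to block matrices in \cite{JNSi1,JNSi2}; the paper \cite{JNSi2} also admits complex parameters in a finite gap. Naboko and Simonov \cite{NS} estimate the Green matrix of block matrices in terms of the growth of the off-diagonal blocks and the distance to the essential spectrum.

The bound (\ref{old}) turns out to lose in three ways. It contains an $\epsilon$, it uses only one gap of the spectrum, and $\frac12\sum 1/\lambda_k$ is the correct length only for sufficiently regular weights. In Section~\ref{sec2} we state bounds without these losses. Theorems~\ref{thm1} and~\ref{thm2} remove the $\epsilon$, together with all assumptions on the size of the weights. Theorem~\ref{thm3} gives a rate which involves the whole essential spectrum and the correct length. These three results are proven in Section~\ref{sec3}. Our main result is that the rate of Theorem~\ref{thm3} is optimal for each individual weight sequence and spectral set. This is Theorem~\ref{thm4}, proven in Section~\ref{sec4}.

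Several ideas come from elsewhere. The Martin function was identified as the universal lower bound for the growth of eigensolutions by Eichinger and Luki\'c \cite{EL} for Schr\"odinger operators, and by Eichinger, Gwaltney and Luki\'c \cite[Theorem~1.3]{EGL} for Dirac operators. Theorem~\ref{thm3} is a counterpart of their results. The length we use is Connes' distance \cite{Connes} on a weighted path; see \cite{Besnard} for its basic properties. The proof of Theorem~\ref{thm1} combines Wronskians of solutions at different energies, as in renormalized oscillation theory \cite{Teschl}, with an identity of Picone type. The upper bound in Theorem~\ref{thm2} uses Agmon's method \cite{Agmon}, which was developed for graphs in \cite{KP}. The construction in Section~\ref{sec4} relies on the representation of Jacobi matrices as canonical systems \cite{Kac}, on de Branges' inverse theorem \cite{dB,Remling} and on Marchenko--Ostrovskii comb maps \cite{EY}.

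\section{Decay bounds for the resolvent and for eigenfunctions} \label{sec2}

Let $\lambda_n>0$ and $q_n\in\RR$ for $n\in\NN$, put $\lambda_0=1$, and let
\begin{equation} \label{J}
(Ju)(n)=\lambda_{n-1}u(n-1)+q_nu(n)+\lambda_nu(n+1),\qquad u(0)=0 .
\end{equation}
We call $J$ self-adjoint if it is essentially self-adjoint on the finitely supported sequences in $\ell^2(\NN)$, and we then write $J$ for the closure. This holds for every potential if $\sum1/\lambda_n=\infty$. Let $e_n$ be the canonical basis, $G(j,k;z)=\langle (J-z)^{-1}e_j,e_k\rangle$, and let $\chi_A$ be multiplication by the characteristic function of $A$.

We begin with a finite gap.

\begin{theo} \label{thm1}
Let $J$ be self-adjoint, let $(r,s)$ be a finite gap in its spectrum, let $\lambda\in(r,s)$ and $w=\sqrt{(\lambda-r)(s-\lambda)}$. Then for all $j<k$
\begin{equation} \label{b1}
\|\chi_{[k,\infty)}(J-\lambda)^{-1}\chi_{[1,j]}\|\le\frac{s-r}{2w^2}\exp\Big(-\frac{w}{2(s-r)}\sum_{n=j+1}^{k-2}\arsinh\frac{s-r}{\lambda_n}\Big).
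\end{equation}
\end{theo}

Since $\arsinh t\ge t-t^3/6$, the exponential is at most
\[
\exp\Big(-\frac w2\sum\frac1{\lambda_n}+\frac{w(s-r)^2}{12}\sum\frac1{\lambda_n^3}\Big).
\]
Thus {\em (\ref{old}) holds with $\epsilon=0$ whenever $\sum\lambda_n^{-3}<\infty$}. For $\lambda_n=n^\alpha$ this means $\alpha>1/3$. Example~\ref{ex1} shows that $\epsilon=0$ fails for every $\alpha\in(0,1/3]$.

For an infinite gap there is an exact answer. Given $c_j,\dots,c_{k-1}\ge0$, write $\Jj(c_n)$ for the Jacobi matrix on $\ell^2(\{j,\dots,k\})$ with zero diagonal and weights $c_n$. Its norm is nondecreasing in each $c_n$ and lies between $\max c_n$ and $2\max c_n$. For $\kappa>0$ put
\[
D_\kappa(j,k)=\max\Big\{\sum_{n=j}^{k-1}\gamma_n:\ \gamma_n\ge0,\ \big\|\Jj\big(\lambda_n(\cosh\gamma_n-1)\big)\big\|\le\kappa\Big\}.
\]

\begin{theo} \label{thm2}
Fix arbitrary weights, indices $j<k$ and numbers $\lambda<d$. Then
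\begin{equation} \label{b2}
\sup\frac{|G(j,k;\lambda)|}{\sqrt{G(j,j;\lambda)\,G(k,k;\lambda)}}=\frac1{\cosh D_{d-\lambda}(j,k)},
\end{equation}
where the supremum is over all potentials for which $J$ is self-adjoint and $J\ge d$.
\end{theo}

We have $G(n,n;\lambda)\le(d-\lambda)^{-1}$, and the choice $\lambda_n(\cosh\gamma_n-1)=\kappa/2$ is admissible. Hence
\[
|G(j,k;\lambda)|\le\frac2{d-\lambda}\exp\Big(-2\sum_{n=j}^{k-1}\arsinh\sqrt{\frac{d-\lambda}{4\lambda_n}}\Big),
\]
which is an $\epsilon$-free form of the second bound of \cite{JNS}.

For the remaining results we assume that
\begin{equation} \label{H}
\lim_{n\to\infty}\lambda_n=\infty,\qquad\sum_{n=1}^\infty\frac1{\lambda_n}=\infty .
\end{equation}
For $z\notin\sigma_{ess}(J)$ let $u_z$ be the non-trivial square-summable solution of $(Ju)(n)=zu(n)$, $n\ge2$. It is unique up to a factor. It is $G(1,\cdot\,;z)$ if $z\notin\sigma(J)$, and an eigenfunction otherwise.

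The weights enter through
\begin{equation} \label{rho}
\rho(j,k)=\max\Big\{\sum_{n=j}^{k-1}\gamma_n:\ \gamma_n\ge0,\ \|\Jj(\lambda_n\gamma_n)\|\le1\Big\},\qquad\rho(n)=\rho(1,n),
\end{equation}
with $\rho(j,j)=0$. This is the Connes distance $\sup\{f(k)-f(j):\|[J,f]\|\le1\}$. Every admissible sequence has $\gamma_n\le1/\lambda_n$. Directly from the definition, for $j\le i<k$,
\begin{equation} \label{add}
\frac12\sum_{n=j}^{k-1}\frac1{\lambda_n}\le\rho(j,k)\le\sum_{n=j}^{k-1}\frac1{\lambda_n},\qquad
0\le\rho(j,k)-\rho(j,i)-\rho(i+1,k)\le\frac1{\lambda_i}.
\end{equation}

The spectrum enters as follows. For a closed set $E\subset\RR$, let $M_E$ be the least harmonic majorant of the subharmonic function $|\Im z|$ on $\CC\setminus E$. Put $M_E=\infty$ if there is none. When finite, $M_E$ is the symmetric Martin function at infinity, normalized by $M_E(iy)\sim y$; see \cite{EGL}. It increases when $E$ decreases, and $M_{\RR\setminus(r,s)}(z)=\Re\sqrt{(z-r)(s-z)}$.

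\begin{theo} \label{thm3}
Assume (\ref{H}), and let $\sigma_{ess}(J)\subset E$ with $E\subset\RR$ closed. Then for all $z\in\CC\setminus E$
\begin{equation} \label{b3}
\liminf_{n\to\infty}\frac{-\log\|\chi_{[n,\infty)}u_z\|}{\rho(n)}\ge M_E(z).
\end{equation}
\end{theo}

\begin{theo} \label{thm4}
Let $(\lambda_n)$ be any sequence satisfying (\ref{H}), and let $E\subset\RR$ be any closed set with $M_E<\infty$. Then there is a potential $(q_n)$ such that $\sigma_{ess}(J)\subset E$ and
\[
\lim_{n\to\infty}\frac{-\log\|\chi_{[n,\infty)}u_z\|}{\rho(n)}=M_E(z)\qquad\mbox{for all }z\in\CC\setminus E .
\]
\end{theo}

Theorem~\ref{thm3} contains (\ref{old}), and each of its two factors can be strictly larger than the corresponding factor there. If the essential spectrum has a second gap, then $M_E(\lambda)>\sqrt{(\lambda-r)(s-\lambda)}$ throughout $(r,s)$ for $E=\sigma_{ess}(J)$, by the maximum principle. Next let $\lambda_{2k-1}=a\sqrt k$ and $\lambda_{2k}=b\sqrt k$ with $a<b$. Taking $\gamma_n=1/\lambda_n$ for odd $n$ and $\gamma_n=0$ for even $n$ shows that $1/2$ in (\ref{old}) can be replaced by $b/(a+b)$. On the other hand, if $\lambda_{n+1}/\lambda_n\to1$, then $\rho(n)\sim\frac12\sum_{k<n}1/\lambda_k$, as we will see after Lemma~\ref{dual}.

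\section{Proofs of Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}} \label{sec3}

\subsection{Proof of Theorem~\ref{thm1}}

Put $\alpha=\lambda-r$ and $\beta=s-\lambda$.

We first reduce to finite matrices. Let $u=(J-\lambda)^{-1}e_1$, and let $N\ge k$ be one of the infinitely many indices with $u(N)\ne0$. Let $J_N$ be the $N\times N$ corner of $J$, with $q_N$ replaced by $q_N+\lambda_Nu(N+1)/u(N)$. If $f$ is supported in $[1,N]$, then $(J-\lambda)^{-1}f$ is a multiple of $u$ on $[N,\infty)$. Hence $(J_N-\lambda)^{-1}$ is the compression of $(J-\lambda)^{-1}$ to $[1,N]$. Its spectrum therefore lies in $[-1/\alpha,1/\beta]$, so $J_N$ has no spectrum in $(r,s)$. It suffices to prove (\ref{b1}) for $J_N$, which we call $J$ from now on. Both sides are continuous in $r$ and $s$, so we may also assume $r,s\notin\sigma(J)$.

Consider real solutions $f(0),\dots,f(N+1)$ of the difference equation at energy $t$ on the sites $1,\dots,N$. Let $p_t$ and $u_t$ be non-trivial solutions with $p_t(0)=0$ and $u_t(N+1)=0$. Put
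\[
[f,g](n)=\lambda_n\big(f(n)g(n+1)-f(n+1)g(n)\big),
\]
and extend this to $[0,N]$ by linear interpolation. If $f$ and $g$ have energies $t$ and $t'$, then $[f,g]$ has slope $(t'-t)f(n)g(n)$ on $[n-1,n]$.

Let $x=p_r$, $y=u_s$ and $W=[x,y]$. We claim that $W$ has no zero. Suppose $W(n-\sigma)=0$ with $0\le\sigma\le1$. Let $V$ be the diagonal matrix with entries $r$ before $n$, $r+\sigma(s-r)$ at $n$, and $s$ after $n$. The solution of $(J-V)f=0$ which agrees with $x$ on $[0,n]$ satisfies $[f,y](n)=W(n-\sigma)=0$. So it is a multiple of $y$ from $n$ on, and $J-V$ is not invertible. This is impossible, because $\|V-c\|\le(s-r)/2<\dist(c,\sigma(J))$ for $c=(r+s)/2$. We choose the sign of $y$ so that $W>0$.

For a solution $v$ at energy $\lambda$ define
\[
X=[x,v],\qquad Y=[v,y],\qquad\Phi=XY/W .
\]
On $[n-1,n]$, with $x,y,v$ standing for the values at $n$, we have
\begin{equation} \label{ode}
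W'=(\alpha+\beta)xy,\qquad X'=\alpha xv,\qquad Y'=\beta yv,\qquad Wv=Yx+Xy .
\end{equation}
The last identity is Cramer's rule at the two endpoints, and both its sides are affine in between. Put $A=Yx/W$ and $B=Xy/W$, so that $A+B=v$. Then
\begin{equation} \label{picone}
\Phi'=(\alpha A+\beta B)v-(\alpha+\beta)AB=\alpha A^2+\beta B^2\ge\frac{w^2}{s-r}\,v^2 .
\end{equation}

Use the subscripts $p$ and $u$ for $v=p_\lambda$ and $v=u_\lambda$. Since $X_p(0)=0=Y_u(N)$, integration of (\ref{picone}) gives
\[
\|\chi_{[1,j]}p_\lambda\|^2\le\frac{s-r}{w^2}\,\Phi_p(j),\qquad
\|\chi_{[k,N]}u_\lambda\|^2\le-\frac{s-r}{w^2}\,\Phi_u(k-1).
\]
By the last identity in (\ref{ode}), the constant $[p_\lambda,u_\lambda]$ equals $(Y_pX_u-X_pY_u)/W$ at every integer point. Its square is thus at least $-4\Phi_p\Phi_u$, which we evaluate at $k-1$. As $G(m,n;\lambda)=-p_\lambda(m)u_\lambda(n)/[p_\lambda,u_\lambda]$ for $m\le n$, we obtain
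\begin{equation} \label{red}
\|\chi_{[k,N]}(J-\lambda)^{-1}\chi_{[1,j]}\|\le\frac{s-r}{2w^2}\exp\Big(-\sum_{n=j+1}^{k-1}\theta_n\Big),\qquad
\theta_n=\frac12\log\frac{\Phi_p(n)}{\Phi_p(n-1)} .
\end{equation}

It remains to bound the $\theta_n$ from below. From now on $v=p_\lambda$, so that $\Phi>0$ and $X,Y\ne0$ on $[1,N]$. On $[n-1,n]$, $n\ge2$, put
\[
\xi=A\sqrt{\alpha/\Phi},\qquad\eta=B\sqrt{\beta/\Phi},\qquad\mbox{so that}\quad\Phi'/\Phi=\xi^2+\eta^2 .
\]
Let $h_n^-$ and $h_n^+$ be the values of the vector $(\xi,\eta)$ at $n-1$ and $n$. With $K=(s-r)/w\ge2$ we claim that
\begin{equation} \label{three}
\det(h_n^+,h_{n+1}^-)=\frac w{\lambda_n},\qquad h_n^+\cdot h_n^-=2\sinh\theta_n,\qquad
\frac{|h_n^+|^2+|h_n^-|^2}2\le\frac{\sinh2K\theta_n}K .
\end{equation}

The determinant equals $w\Phi^{-1}XYW^{-2}\big(x(n)y(n+1)-x(n+1)y(n)\big)$, with $\Phi,X,Y,W$ taken at $n$. This is $w/\lambda_n$.

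For the second identity let $C=\alpha A-\beta B$. By (\ref{ode}), $WC$ is constant on $[n-1,n]$. Since $W$ is affine there, $\int C^2=C^+C^-$, where $\pm$ denotes the values at the endpoints. Moreover
\[
(\alpha+\beta)(\alpha A^2+\beta B^2)=w^2v^2+C^2,\qquad(\alpha+\beta)(\alpha A^+A^-+\beta B^+B^-)=w^2v^2+C^+C^- .
\]
Integrating (\ref{picone}) we find $\Phi^+-\Phi^-=\alpha A^+A^-+\beta B^+B^-$. Division by $\sqrt{\Phi^+\Phi^-}$ gives the identity.

For the inequality, note that $\xi^2=\alpha x^2Y/(XW)$ either vanishes identically on $[n-1,n]$ or has no zero there. In the second case (\ref{ode}) gives
\[
|(\log\xi^2)'|=\big|\eta^2-\xi^2-2\sqrt{\alpha/\beta}\,\xi\eta\big|\le\sqrt{1+\alpha/\beta}\,(\xi^2+\eta^2)\le K\Phi'/\Phi ,
\]
so that $|\log(\xi^+/\xi^-)|\le K\theta_n$. In both cases $(\xi^+)^2+(\xi^-)^2\le2\xi^+\xi^-\cosh K\theta_n$, and the same holds for $\eta$. Thus
\[
\tfrac12(|h_n^+|^2+|h_n^-|^2)\le2\sinh\theta_n\cosh K\theta_n\le K^{-1}\sinh2K\theta_n ,
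\]
which completes the proof of (\ref{three}).

The function $\varphi(t)=\arsinh Kt$ is increasing and concave for $t\ge0$, and $\varphi(e^t)$ is convex in $t$. Hence (\ref{three}) implies
\[
2\varphi(w/\lambda_n)\le\varphi(|h_n^+|^2)+\varphi(|h_{n+1}^-|^2),\qquad
\varphi(|h_n^+|^2)+\varphi(|h_n^-|^2)\le4K\theta_n .
\]
Summation yields $\sum_{n=j+1}^{k-2}\varphi(w/\lambda_n)\le2K\sum_{n=j+1}^{k-1}\theta_n$. Together with (\ref{red}) this is (\ref{b1}). \qed

\subsection{Proof of Theorem~\ref{thm2}}

Let $\kappa=d-\lambda$. For an admissible sequence $\gamma$ write $c_n=\lambda_n(\cosh\gamma_n-1)$ and $f(n)=\sum_{j\le i<\min(n,k)}\gamma_i$.

For the upper bound take a maximizing $\gamma$, so that $f(k)=D:=D_\kappa(j,k)$. If $g$ is in the domain of $J$, then so is $v=e^fg$. Comparing off-diagonal terms, we find
\begin{equation} \label{agmon}
\Re\langle(J-\lambda)g,e^{2f}g\rangle=\langle(J-\lambda)v,v\rangle+\langle\Jj(c_n)v,v\rangle\ge\kappa\|v\|^2-\kappa\|\chi_{[j,k]}v\|^2\ge0 .
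\end{equation}
With $g=(J-\lambda)^{-1}(ae_j+be_k)$ this says that for all real $a$ and $b$
\[
a^2G(j,j;\lambda)+ab\,(1+e^{2D})G(j,k;\lambda)+b^2e^{2D}G(k,k;\lambda)\ge0 .
\]
The discriminant of this form gives ``$\le$'' in (\ref{b2}).

For the converse let $\Psi(t)=\max_{\gamma\ge0}\big(\gamma-t(\cosh\gamma-1)\big)$, $t>0$. The maximum is attained where $t\sinh\gamma=1$, and $\Psi'(t)=1-\cosh\gamma$. Also $\Psi\ge0$ and $\Psi(0+)=\infty$. Therefore
\[
\frac\kappa2\sum_{n=j}^kv_n^2+\sum_{n=j}^{k-1}\Psi(\lambda_nv_nv_{n+1})
\]
attains its minimum over positive vectors $v$. At the minimum we obtain numbers $\gamma_n>0$ with
\begin{equation} \label{EL}
\lambda_nv_nv_{n+1}\sinh\gamma_n=1,\qquad\Jj(c_n)v=\kappa v .
\end{equation}
By the Perron--Frobenius theorem $\|\Jj(c_n)\|=\kappa$. So $\gamma$ is admissible and $D':=\sum\gamma_n\le D$.

Let $J'$ be the tridiagonal matrix on $[j,k]$ with off-diagonal entries $-\lambda_n$ and with the diagonal $q_n'$ determined by $J'v=dv$. The signs can be removed by conjugation with $(-1)^n$. Since $v>0$, we have $J'\ge d$. From (\ref{EL}),
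\[
(J'-\lambda)(e^{\pm f}v)=\mp\frac{e_j}{v_j}\pm e^{\pm D'}\frac{e_k}{v_k}.
\]
Hence $(J'-\lambda)(v\cosh f)$ is a multiple of $e_k$, and the Green function $G'$ of $J'$ satisfies $G'(j,k)/G'(k,k)=v_j/(v_k\cosh D')$. Symmetrically, $G'(j,k)/G'(j,j)=v_k/(v_j\cosh D')$. The quotient in (\ref{b2}) for $J'$ thus equals $1/\cosh D'\ge1/\cosh D$.

Finally put $q_n=q_n'+\delta$ on $[j,k]$ and $q_n=t(1+\lambda_{n-1}+\lambda_n)$ elsewhere. For large $t$ the matrix $J$ is self-adjoint by the Kato--Rellich theorem. Its part outside $[j,k]$ is bounded below by $t$, so $J\ge d$ if $t$ is large enough in terms of $\delta>0$. Let $t\to\infty$ and then $\delta\to0$. By the Schur complement formula, the Green function on $[j,k]$ converges to $G'$ up to signs. \qed

\subsection{Proof of Theorem~\ref{thm3}}

We first consider $\zeta\notin\RR$. Let $0<t<t'<|\Im\zeta|$. Choose $N$ such that $\sinh t\gamma\le t'\gamma$ whenever $0\le\gamma\le1/\lambda_k$ and $k\ge N$. For $n>N$ let $\gamma$ be a maximizer for $\rho(N,n)$, and put $f(k)=\sum_{N\le i<\min(k,n)}\gamma_i$. Then $e^{tf}Je^{-tf}-J$ is a finite matrix. Its imaginary part has off-diagonal entries of modulus $\lambda_k\sinh t\gamma_k\le t'\lambda_k\gamma_k$, hence norm at most $t'$. It follows that
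\[
\|e^{tf}(J-\zeta)^{-1}e^{-tf}\|\le(|\Im\zeta|-t')^{-1}.
\]
Now $f(1)=0$, and on $[n,\infty)$ we have $f=\rho(N,n)=\rho(n)+O(1)$ by (\ref{add}). As $t<|\Im\zeta|$ was arbitrary,
\begin{equation} \label{nonreal}
\limsup_{n\to\infty}\frac{\log\|\chi_{[n,\infty)}(J-\zeta)^{-1}e_1\|}{\rho(n)}\le-|\Im\zeta| .
\end{equation}

Let $\Omega\ni z$ be a bounded, smoothly bounded domain with $\overline\Omega\subset\CC\setminus E$, and let $\omega$ be its harmonic measure at $z$. Let $P$ be a polynomial with simple zeros exactly at the finitely many eigenvalues of $J$ in $\overline\Omega$. Then $v_\zeta=P(\zeta)(J-\zeta)^{-1}e_1$ is an analytic $\ell^2$-valued function near $\overline\Omega$. Since $e_1$ is cyclic, $v_z$ is a non-zero multiple of $u_z$. The functions $\log\|\chi_{[n,\infty)}v_\zeta\|$ are subharmonic, and bounded above on $\overline\Omega$ uniformly in $n$. The sub-mean value inequality, Fatou's lemma and (\ref{nonreal}) give
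\[
\limsup_{n\to\infty}\frac{\log\|\chi_{[n,\infty)}v_z\|}{\rho(n)}
\le\int_{\partial\Omega}\limsup_{n\to\infty}\frac{\log\|\chi_{[n,\infty)}v_\zeta\|}{\rho(n)}\,d\omega(\zeta)
\le-\int_{\partial\Omega}|\Im\zeta|\,d\omega(\zeta).
\]
As $\Omega$ exhausts the component of $\CC\setminus E$ containing $z$, the last integral increases to the least harmonic majorant $M_E(z)$, finite or not \cite[Section~4.5]{Ransford}. \qed

\begin{rem}
{\rm (a) The proof applies without change to block Jacobi matrices with off-diagonal blocks $A_n$ and $\lambda_n=\|A_n\|$. It gives (\ref{b3}) for the first block column of $(J-z)^{-1}$, $z\notin\sigma(J)$. Under (\ref{H}) this improves the rate in \cite[Theorem~3.1]{JNSi2}.

(b) Suppose in addition that $J\ge d$. For $\kappa=d-\Re\zeta>0$, inequality (\ref{agmon}) with $j=1$ and $g=(J-\zeta)^{-1}e_1$ gives $\|\chi_{(n,\infty)}g\|\le\kappa^{-1}e^{-D_\kappa(1,n)}$. Use this in place of (\ref{nonreal}), with a domain $\Omega$ that meets $\{\Re\zeta<d\}$. It follows that $u_z$ decays at least like $\exp(-c\sum_{k<n}\lambda_k^{-1/2})$, $c=c(z)>0$, in {\em every} gap of the essential spectrum.}
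\end{rem}

\section{Optimality of the bounds} \label{sec4}

We first show that the cubic correction in Theorem~\ref{thm1} is needed.

\begin{ex} \label{ex1}
{\rm Let $\lambda_n=n^\alpha$ with $0<\alpha\le1/3$, and let $q_n=3(-1)^n$. The diagonal and off-diagonal parts of $J$ anticommute, so $(-3,3)$ is free of spectrum. Take $\lambda=0$, and let $p$ be the solution with $p(0)=0$, $p(1)=1$. Then $|p(n+1)|\le3|p(n)|/\lambda_n+|p(n-1)|$. The numbers $\mu_n=\exp\arsinh(3/(2\lambda_n))$ decrease and satisfy $\mu_n=3/\lambda_n+1/\mu_n$. By induction $|p(n+1)|\le\mu_1\cdots\mu_n$. The Wronskian of $p$ and $u=G(1,\cdot\,;0)$ equals $1$, so
\[
\big(|u(n)|+|u(n+1)|\big)\exp\Big(\frac32\sum_{k\le n}\frac1{\lambda_k}\Big)\ge n^{-\alpha}\exp\Big(\big(\tfrac9{16}+o(1)\big)\sum_{k\le n}k^{-3\alpha}\Big)\to\infty .
\]
Thus (\ref{old}) is false with $\epsilon=0$.}
\end{ex}

The rest of this section contains the proof of Theorem~\ref{thm4}. We show that any sufficiently large weights can imitate a given canonical system, using a $\rho$-length almost equal to its exponential type. We then apply this to systems whose spectra approximate $E$.

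\subsection{Canonical systems with prescribed weights}

Let $\Rot=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Suppose that $\xi_0,\xi_1,\ldots\in\RR^2$ satisfy
\begin{equation} \label{det}
\lambda_n\det(\xi_n,\xi_{n+1})=1 .
\end{equation}
Then $\lambda_{n-1}\xi_{n-1}+\lambda_n\xi_{n+1}$ is parallel to $\xi_n$. So we can define a real potential by $\lambda_{n-1}\xi_{n-1}+q_n\xi_n+\lambda_n\xi_{n+1}=0$. To a solution $u$ of the difference equation at energy $z$ associate $U_n\in\CC^2$ by $u(n)=\xi_n^TU_n$, $u(n+1)=\xi_{n+1}^TU_n$. Then $\xi_n^T(U_n-U_{n-1})=0$ and $\lambda_n\xi_{n+1}^T(U_n-U_{n-1})=zu(n)$, that is,
\begin{equation} \label{step}
U_n=U_{n-1}+zu(n)\Rot\xi_n=(I+z\Rot\xi_n\xi_n^T)U_{n-1}.
\end{equation}
These matrices have determinant $1$.

\begin{lemma} \label{dual}
For $j<k$ there are $\eta_j,\dots,\eta_k\in\RR^2$ with $\lambda_n\det(\eta_n,\eta_{n+1})=1$ for $j\le n<k$, and
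\[
\sum_{n=j}^k\eta_n\eta_n^T=\rho(j,k)\,I,\qquad|\eta_n|^2\le2\max_{j\le i<k}\lambda_i^{-1}.
\]
\end{lemma}

\noindent{\em Proof:} Call positive numbers $l_j,\dots,l_k$ feasible if $\lambda_n^2l_nl_{n+1}\ge1$ for $j\le n<k$. For feasible $l$ and any $\gamma$ admissible in (\ref{rho}),
\begin{equation} \label{weak}
2\sum\gamma_n\le\big\langle\Jj(\lambda_n\gamma_n)\sqrt l,\sqrt l\,\big\rangle\le\sum l_n .
\end{equation}
Let $l$ minimize $\sum l_n$ among feasible sequences. The constraints are linear in the variables $\log l_n$. Hence there are Lagrange multipliers $\gamma_n\ge0$ with $l_n=\gamma_{n-1}+\gamma_n$, where $\gamma_{j-1}=\gamma_k=0$, and with $\gamma_n=0$ unless $\lambda_n^2l_nl_{n+1}=1$. These relations give $\Jj(\lambda_n\gamma_n)\sqrt l=\sqrt l$. As $\sqrt l$ is positive, $\gamma$ is admissible. Since $2\sum\gamma_n=\sum l_n$, (\ref{weak}) shows that $\sum\gamma_n=\rho(j,k)$. The bound on $l_n$ follows from $\gamma_n\le1/\lambda_n$.

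By feasibility we can successively choose unit vectors $\omega_n$ such that $\eta_n=\sqrt{l_n}\,\omega_n$ satisfies the determinant condition. If $\gamma_n>0$, then $\omega_n\perp\omega_{n+1}$. Therefore
\[
\sum l_n\omega_n\omega_n^T=\sum\gamma_n\big(\omega_n\omega_n^T+\omega_{n+1}\omega_{n+1}^T\big)=\rho(j,k)\,I .
\]
\qed

Taking $l_n=\max(\lambda_{n-1}^{-1},\lambda_n^{-1})$ in (\ref{weak}) proves the statement on weights with $\lambda_{n+1}/\lambda_n\to1$ made in Section~\ref{sec2}.

We use the following two results of de Branges and Krein; see \cite{dB} or \cite[Chapters~4 and~5]{Remling}. Let $T$ be an entire $2\times2$ matrix function, real on $\RR$, with
\begin{equation} \label{TM}
\det T=1,\qquad T(0)=I,\qquad i\big(T(z)^*\Rot T(z)-\Rot\big)\ge0\quad\mbox{for }\Im z>0 .
\end{equation}
First, there is a measurable real matrix function $H\ge0$ with $\tr H=1$ on a finite interval $[0,x_0]$ such that $T(z)=Y(x_0)$, where $Y'=z\Rot HY$ and $Y(0)=I$. Second, the exponential type of $T$ equals $\int_0^{x_0}\sqrt{\det H}\,dx$.

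\begin{lemma} \label{real}
Assume (\ref{H}). Let $T$ be as in (\ref{TM}), of exponential type $L>0$, and let $\epsilon,R>0$. There are $\Lambda$ and $C$ with the following property. If $\lambda_n\ge\Lambda$ for all $n\ge j-1$, and $\xi_{j-1}$ is given with $|\xi_{j-1}|\ge\lambda_{j-1}^{-1/4}$, then there are $k>j$ and $\xi_j,\dots,\xi_k$ such that (\ref{det}) holds for $j-1\le n<k$,
\[
|\xi_k|\ge\lambda_k^{-1/4},\qquad\sum_{n=j}^k|\xi_n|^2\le C,\qquad|\rho(j,k)-L|\le\epsilon,
\]
and
\[
\big\|(I+z\Rot\xi_k\xi_k^T)\cdots(I+z\Rot\xi_j\xi_j^T)-T(z)\big\|\le\epsilon\qquad\mbox{for }|z|\le R .
\]
\end{lemma}

\noindent{\em Proof:} Divide $[0,x_0]$ into $m$ equal intervals, and let $H_i$ be the integral of $H+m^{-1}I$ over the $i$-th one. As $m\to\infty$, the ordered product of the matrices $I+z\Rot H_i$ tends to $T(z)$ uniformly for $|z|\le R$. Also $\sum_i\sqrt{\det H_i}\to L$, because the local averages of $H$ converge to $H$ in $L^1$. Write $H_i=\ell_iS_iS_i^T$ with $\ell_i=\sqrt{\det H_i}>0$ and $S_i\in SL_2(\RR)$. Below, $o(1)$ refers to $\Lambda\to\infty$ with $m$ fixed.

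We construct $m$ consecutive blocks of indices. Suppose that the $i$-th block starts at $a$ and that $|\xi_{a-1}|\ge\lambda_{a-1}^{-1/4}$. Let it end at the first $b$ with $\rho(a,b)\ge\ell_i$. By (\ref{add}), $\rho(a,b)=\ell_i+o(1)$. Take $\eta_a,\dots,\eta_b$ from Lemma~\ref{dual}. If $|\eta_a|<\lambda_{a-1}^{-1/4}$, add a multiple of $\eta_{a+1}$ to $\eta_a$ so as to obtain equality; this preserves the determinant. For large $\Lambda$ we now have
\[
\lambda_{a-1}|S_i^{-1}\xi_{a-1}|\,|\eta_a|\ge\Lambda^{1/2}/\|S_i\|\ge1 .
\]
Hence there is a rotation $O$ with $\lambda_{a-1}\det(\xi_{a-1},S_iO\eta_a)=1$. Put $\xi_n=S_iO\eta_n$ for $a\le n\le b$. If $|\xi_b|<\lambda_b^{-1/4}$, add a multiple of $\xi_{b-1}$ to $\xi_b$ so as to obtain equality. Then (\ref{det}) holds for $a-1\le n<b$, and the next block can be started.

Only two vectors were modified, and they have length $o(1)$ both before and after. Thus $\sum_{n=a}^b\xi_n\xi_n^T=H_i+o(1)$. As $\tr H_i=O(1/m)$, the product of the matrices (\ref{step}) over the block is
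\[
I+z\Rot H_i+O(m^{-2})+o(1)\qquad(|z|\le R),
\]
where the $O$-constant depends only on $x_0$ and $R$. Finally, $\sum|\xi_n|^2=x_0(1+2/m)+o(1)$, and $\rho(j,k)=\sum\ell_i+o(1)$ by (\ref{add}). The lemma follows by choosing first $m$ and then $\Lambda$ large. \qed

\subsection{Model transfer matrices}

Let $F$ be the complement in $\RR$ of finitely many bounded open intervals $(r_k,s_k)$ with disjoint closures, and let $0$ be an interior point of $F$. We recall the associated comb map; see \cite{EY}. There is a Schwarz--Christoffel map $\Theta$ of the upper half-plane $\CC_+$ onto $\CC_+\setminus\bigcup_k[t_k,t_k+ih_k]$ which sends $F$ onto $\RR$ and the gaps onto the slits, with $\Theta(0)=0$ and $\Theta(z)=z+t_0+o(1)$ at infinity, $t_0\in\RR$. The function $\Im\Theta$, extended symmetrically, is harmonic off $F$, vanishes on $F$, and differs from $|\Im z|$ by a bounded function. By the maximum principle it equals $M_F$. Conversely, every such comb with $t_k\ne0$ arises in this way. The endpoints $r_k,s_k$, and with them $M_F$, depend continuously on the $t_k$, by Carath\'eodory's kernel theorem applied to $\Theta^{-1}$ continued by reflection.

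\begin{lemma} \label{model}
Assume $0\in E$ and $M_E<\infty$. For $\nu\in\NN$ let $K_\nu=\{z:|z|\le\nu,\ \dist(z,E)\ge1/\nu\}$. There is a function $T_\nu$ as in (\ref{TM}), of exponential type $L_\nu\ge2$, such that for $z\in K_\nu$:

(a) $\|T_\nu(z)\|<\exp\big(L_\nu(M_E(z)+2/\nu)\big)$;

(b) $T_\nu(z)-I$ is invertible;

(c) if $z$ is real, then all entries of $T_\nu(z)$ are positive.
\end{lemma}

\noindent{\em Proof:} The set $\{x\in\RR:\dist(x,E)\le1/(2\nu)\mbox{ or }|x|\ge\nu+1\}$ is of the type just described. It contains $E$ and is disjoint from $K_\nu$. Moving its $t_k$, $k\ge1$, slightly, we obtain a set $F$ for which these numbers are rational, $F\cap K_\nu=\emptyset$, and $M_F\le M_E+1/\nu$ on $K_\nu$. Choose $L>0$ with $Lt_k\in2\pi\ZZ$ for all $k\ge1$. On $\CC_+$ put
\[
\psi(z)=\prod_k\sqrt{\frac{z-s_k}{z-r_k}},\qquad
T=\begin{pmatrix}\cos L\Theta&-\psi\sin L\Theta\\ \psi^{-1}\sin L\Theta&\cos L\Theta\end{pmatrix},
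\]
with $\psi(\infty)=1$. In the interior of $F$ we have $\psi>0$ and $\Theta$ is real. In a gap we have $\psi=i|\psi|$ and $L\Theta\in iLM_F+2\pi\ZZ$. So the entries of $T$ in a gap are $\cosh LM_F$ and $|\psi|^{\pm1}\sinh LM_F$, which gives (c). At the gap edges $\sin L\Theta$ vanishes like a square root. Hence $T$ is real and continuous on $\RR$, and it extends to an entire function by reflection. It has type $L$, with $\det T=1$ and $T(0)=I$.

To check the inequality in (\ref{TM}), let $V=T(z)U$ and $g=(V_1,U_2)^T$. Then $(V_2,U_1)^T=Qg$, where
\[
Q=\frac1{\cos L\Theta}\begin{pmatrix}\psi^{-1}\sin L\Theta&1\\1&\psi\sin L\Theta\end{pmatrix},
\qquad\mbox{and so}\quad i(V^*\Rot V-U^*\Rot U)=2\Im(g^*Qg).
\]
The function $Q$ is meromorphic, and real symmetric on $\RR$. Its poles are simple and lie in the interior of $F$. At a pole $x$ its principal part is
\[
\frac1{L\Theta'(x)(x-z)}\begin{pmatrix}\psi(x)^{-1}&\pm1\\\pm1&\psi(x)\end{pmatrix},
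\]
where $\Theta'(x)>0$ and the matrix is nonnegative. For fixed $g$, the harmonic function $\Im(g^*Qg)$ on $\CC_+$ therefore has a nonnegative lower limit at every real point. It is uniformly bounded on the semicircles $|z+t_0|=\pi m/L$ for large $m\in\NN$. By the Phragm\'en--Lindel\"of principle it is nonnegative.

On $K_\nu$ the functions $\psi^{\pm1}$ are bounded and $M_F$ is bounded away from zero. So $\|T\|\le Ce^{LM_F}$ there, with $C$ independent of $L$, and $|\tr T|\ge2\sinh LM_F$. Since $\det(T-I)=2-\tr T$, both (a) and (b) hold once $L=L_\nu$ is large. \qed

\subsection{Proof of Theorem~\ref{thm4}}

The set $E$ is not empty, because $|\Im z|$ has no harmonic majorant on $\CC$. After a shift we may assume $0\in E$.

Conditions (a)--(c) of Lemma~\ref{model} are open and $K_\nu$ is compact. We apply Lemma~\ref{real} to $T_\nu$ with $R=\nu$ and a sufficiently small $\epsilon\le1$. This gives $\Lambda_\nu$ and $C_\nu\ge1$ such that, wherever all remaining weights exceed $\Lambda_\nu$, we can append an interval of indices, which we call a cell of order $\nu$, with the following properties. Its $\rho$-length $\ell$ satisfies $1\le\ell\le L_\nu+1$, and $\sum|\xi_n|^2\le C_\nu$ over the cell. Its transfer matrix $\tilde T$ satisfies
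\begin{equation} \label{cell}
\|\tilde T(z)\|\le e^{\ell(M_E(z)+2/\nu)},\qquad\|(\tilde T(z)-I)^{-1}\|\le C_\nu\qquad(z\in K_\nu),
\end{equation}
and has positive entries on $K_\nu\cap\RR$.

Choose $n_0\ge1$ with $\lambda_n\ge\Lambda_1$ for $n\ge n_0$, and any $\xi_0,\dots,\xi_{n_0}$ satisfying (\ref{det}) and $|\xi_{n_0}|\ge\lambda_{n_0}^{-1/4}$. Append cells $(n_{i-1},n_i]$ of orders $\nu(i)$, $i=1,2,\ldots$, with lengths $\ell_i$ and transfer matrices $\tilde T_i$. Since $\lambda_n\to\infty$, we can let $\nu(i)$ tend to infinity. We do this so slowly that
\begin{equation} \label{slow}
L_{\nu(i)}+\log C_{\nu(i)}=o(i).
\end{equation}
This defines the potential. By (\ref{add}), $\rho(n_i)\ge\ell_1+\dots+\ell_i\ge i$.

We show next that $\sigma_{ess}(J)\subset E$. Let $\Delta\subset\RR\setminus E$ be a compact interval, and choose $i_0$ with $\Delta\subset K_{\nu(i)}$ for $i>i_0$. The matrices $\tilde T_i$, $i>i_0$, have positive entries on $\Delta$. Hence no non-trivial solution with energy in $\Delta$ has both $U_{n_{i_0}}\in\CC\,(1,1)^T$ and $U_{n_i}\in\CC\,(1,-1)^T$. These are real boundary conditions which do not depend on the energy. They define a finite Jacobi matrix without eigenvalues in $\Delta$. It is obtained from the restriction of $J$ to $(n_{i_0},n_i]$ by changing the diagonal entry, or deleting the site, at each of the two ends. By eigenvalue interlacing, the number of eigenvalues in $\Delta$ of the restriction of $J$ to $[1,n_i]$ is bounded independently of $i$. These restrictions converge to $J$ in the strong resolvent sense. So the spectral projection of $J$ for the interior of $\Delta$ has finite rank, as required.

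Finally fix $z\notin E$, and let $U_n$ be the vectors associated with $u_z$. For large $i$ we have $z\in K_{\nu(i)}$. A $2\times2$ matrix of determinant $1$ has the same norm as its inverse, so (\ref{cell}) gives
\[
|U_{n_i}|\ge\exp\big(-(M_E(z)+o(1))\rho(n_i)\big).
\]
By (\ref{step}),
\[
(\tilde T_{i+1}(z)-I)U_{n_i}=z\Rot\sum_{n_i<n\le n_{i+1}}u_z(n)\xi_n .
\]
With (\ref{cell}) and the Cauchy--Schwarz inequality this implies $|U_{n_i}|\le|z|\,C_{\nu(i+1)}^{3/2}\|\chi_{(n_i,\infty)}u_z\|$. For $n_{i-1}<n\le n_i$ we have $\rho(n_i)=(1+o(1))\rho(n)$ by (\ref{add}) and (\ref{slow}). Using (\ref{slow}) once more,
\[
\|\chi_{[n,\infty)}u_z\|\ge\|\chi_{(n_i,\infty)}u_z\|\ge\exp\big(-(M_E(z)+o(1))\rho(n)\big).
\]
The opposite inequality is Theorem~\ref{thm3}. \qed

\begin{rem}
{\rm If $\log\lambda_n=o(\rho(n))$, as for $\lambda_n=n^\alpha$ with $0<\alpha<1$, then the rate is also optimal pointwise. Indeed, by (\ref{add}) the sum of $1/\lambda_k$ over all $k$ with $\rho(k)\in[t,t+1]$ is bounded uniformly in $t$. A bound $|u_z(n)|\le Ce^{-a\rho(n)}$ with $a>0$ therefore implies the same bound for $\|\chi_{[n,\infty)}u_z\|$ with any smaller $a$. For the potential of Theorem~\ref{thm4} this forces $a\le M_E(z)$.}
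\end{rem}

\noindent{\bf Problem.} Two extremal questions are not settled here. For weights which do not tend to infinity, Theorem~\ref{thm1} gives an explicit rate in a finite gap, but not the best one. If $M_E=\infty$, then Theorem~\ref{thm3} shows that $u_z$ decays faster than $e^{-a\rho(n)}$ for every $a$, but we have found the exact bound only below the spectrum, in Theorem~\ref{thm2}. What are the optimal rates in these cases?

\end{document}
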